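\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\roi}{\mathcal O}
\newcommand{\Ob}{\overline{\mathcal O}}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bA}{\mathbb A}
\newcommand{\bL}{\mathbb L}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\proet}{\text{\rm pro\'et}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\To}{\longrightarrow}
\newcommand{\WO}[1]{\widetilde{W_{#1}\Omega}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator*{\projlimf}{``\varprojlim''}
\DeclareMathOperator{\Spec}{Spec}
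\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{$p$-adic vanishing cycles as Frobenius-fixed points,\\ without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express the $p$-adic vanishing cycles of any formal scheme of finite type over a
perfectoid valuation ring containing $\mu_{p^\infty}$, with Zariski-constructible
coefficients, as Frobenius-fixed points of complexes of de Rham--Witt type. This removes the
smoothness hypothesis from a theorem of Morrow. In the smooth case we also answer his
questions about the injectivity and surjectivity of the map to the de Rham--Witt sheaf.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $C$ be a perfectoid field of mixed characteristic containing all $p$-power roots of
unity, with ring of integers $\roi$, maximal ideal $\fm$ and residue field $k$. For a smooth
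formal scheme over $\roi$, M.~Morrow \cite{Mor} identified the truncated $p$-adic vanishing
cycles with the Frobenius-fixed points of the complexes $\WO r$ of \cite{BMS1}, whose
cohomology sheaves are relative de Rham--Witt forms. His result is a counterpart over $\roi$
of a theorem of T.~Geisser and L.~Hesselholt \cite{GH}. This paper has two aims. The first is
to prove such a description with no condition on the singularities, and with coefficients.
The second is to decide, in the smooth case, how much of the vanishing cycles is seen by the
de Rham--Witt sheaf itself; this was left open in \cite[\S4.1]{Mor}.

Let $\fX$ be \emph{any} formal scheme locally topologically of finite type over $\roi$, and
$X$ its rigid generic fibre. Neither is assumed smooth, normal or reduced. Write
$b:X_\et\to\fX_\et$ and $\nu:X_\proet\to\fX_\et$ for the projections. Fix $N\ge1$ and a
Zariski-constructible sheaf $\bL$ of $\bZ/p^N$-modules on $X$. By this we mean that, over
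the members $\Spf A$ of an affine open cover of $\fX$, it is pulled back from a
constructible sheaf on $\Spec A[1/p]$; every local system is an example. For algebraic data,
$Rb_*\bL$ is the usual complex of vanishing cycles \cite[3.5.13]{Hub}. With the standard
notation recalled in Section~\ref{sec:prelim}, set
\[
\bA\Omega_\bL:=L\eta_\mu R\nu_*(\bL\otimes\bA_{\inf,X}/p^N),\qquad
\WO r_\bL:=\bA\Omega_\bL/\tilde\xi_r,\qquad
W_r\Omega^j_\bL:=H^j(\WO r_\bL\{j\}).
\]
If $\fX$ is smooth and $\bL=\bZ/p^N$, these are the objects $\bA\Omega_\fX/p^N$,
$\WO r_\fX/p^N$ and $W_r\Omega^j_{\fX/\roi}/p^N$ of \cite{Mor}
(Proposition~\ref{prop:smooth}). Our first theorem therefore contains
\cite[Thm.~3.1]{Mor}, the main theorem of that paper. It also gives a bound on the pro
system which is independent of $\fX$ and $\bL$.

\begin{theorem}\label{thm:main}
For every $j\ge0$ there is a natural fibre sequence of pro complexes on $\fX_\et$
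\[
\tau^{\le j}Rb_*\bL(j)\To\projlimf_{r\text{ wrt }R}\tau^{\le j}\WO r_\bL\{j\}
\xrightarrow{F-R}\projlimf_{r\text{ wrt }R}\tau^{\le j}\WO{r-1}_\bL\{j\}.
\]
More precisely, choose $r_0\ge N$ with $p^{r_0-N+1}>j$. Then $\tau^{\le j}Rb_*\bL(j)$ maps
compatibly to the fibres of $F-R$ at the levels $r>r_0$, and the cones $D_r$ of these maps
have zero transition maps $D_{r+N}\to D_r$.
\end{theorem}

The descriptions through $\bA\Omega$ in \cite[Thm.~1.2]{Mor} and \cite[Thm.~10.1]{BMS2}
extend in the same generality. Here $\mathcal N^{\ge j}$ is the Nygaard filtration, defined
by d\'ecalage.

\begin{theorem}\label{thm:AO}
For every $j\ge0$, the complex $\tau^{\le j}Rb_*\bL(j)$ is naturally the fibre of each of
\[
1-\phi^{-1}:\tau^{\le j}\bA\Omega_\bL\{j\}\To\tau^{\le j}\bA\Omega_\bL\{j\},\qquad
\phi-1:\mathcal N^{\ge j}\bA\Omega_\bL\{j\}\To\bA\Omega_\bL\{j\}.
\]
\end{theorem}

To obtain a short exact sequence, \cite[Thm.~1.3]{Mor} enlarges $W\Omega^j_{\fX/\roi}$ by a
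$\varprojlim^1$ term. We use instead an uncompleted form of the de Rham--Witt sheaf,
\[
\cW\Omega^j_\bL:=R^j\nu_*\big(\bL(j)\otimes\bA_{\inf,X}/(p^N,\mu)\big),
\]
with the operator $F$ induced by $\phi$.

\begin{theorem}\label{thm:ses}
For every $j\ge0$ there is a natural exact sequence of sheaves on $\fX_\et$
\[
0\To R^jb_*\bL(j)\To\cW\Omega^j_\bL\xrightarrow{1-F}\cW\Omega^j_\bL\To0.
\]
For every $r\ge1$, the sheaf $W_r\Omega^j_\bL$ is the quotient of $\cW\Omega^j_\bL$ by its
$\phi^{-r}(\mu)$-torsion. This identification is compatible with $F$, and $R$ is the
projection. In particular $F-R:W_{r+1}\Omega^j_\bL\to W_r\Omega^j_\bL$ is surjective.
\end{theorem}

The closest earlier result for singular models is due to P.~Colmez, G.~Dospinescu and
W.~Nizio{\l} \cite[\S2]{CDN}. For a flat model of a smooth rigid space, they identify
$\tau^{\le j}R\nu_*\widehat\bZ_p(j)$ with the \emph{truncation} $\tau^{\le j}$ of the fibre
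of $1-\phi^{-1}$. That does not address surjectivity in degree $j$, which in \cite{Mor,BMS2}
comes from differential forms on a smooth scheme. Our main new input,
Proposition~\ref{prop:key}, gives this surjectivity for every $\fX$ and $\bL$. Other
extensions of the smooth theory treat $p$-Cartier smooth and $F$-smooth schemes
\cite{Bou,BM}, semistable models \cite{CK,Aok}, or Breuil--Kisin--Fargues coefficients on a
smooth model \cite{MT}. Note that we reduce modulo $p^N$ before applying $L\eta_\mu$. Some
change of this kind is forced: Section~\ref{sec:example} shows that the statement of
\cite{Mor} cannot hold verbatim for singular $\fX$.

Now let $\fX$ be smooth and consider the maps
\[
\iota_r:R^jb_*\bZ/p^N(j)\To W_r\Omega^j_{\fX/\roi}/p^N,\qquad
\iota=\varprojlim_r\iota_r:R^jb_*\bZ/p^N(j)\To W\Omega^j_{\fX/\roi}/p^N.
\]
An informal calculation in \cite[\S4.1]{Mor} suggests that $\iota$ is injective, that no
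$\iota_r$ is, and that $\iota$ misses some fixed points of $F$. We prove the last two
predictions. The first turns out to depend on the maximal unramified extension $C^\ur$ of
$C$.

\begin{theorem}\label{thm:iota}
Let $\fX$ be nonempty and smooth of pure relative dimension $d$, with special fibre $Y$.
\begin{enumerate}
\item[(i)] For $N=1$ and $j\ge1$, the stalk of $\ker\iota$ at a geometric point $y$ is
isomorphic to $\Omega^{j-1}_{Y,\log,y}\otimes H^1(C^\ur,\bF_p)$. For any $N$, the map
$\iota$ fails to be injective if and only if $1\le j\le d+1$ and $H^1(C^\ur,\bF_p)\ne0$.
\item[(ii)] If $1\le j\le d$, then no $\iota_r$ is injective, and the image of $\iota$ is
strictly smaller than $\ker(1-F)$.
\end{enumerate}
\end{theorem}

Thus $\iota$ is always injective when $C$ is algebraically closed. Injectivity fails when
$C$ is the completion of $\mathbb Q_p(\mu_{p^\infty})$, since $p^{1/p^2}$ generates a
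nontrivial cyclic $p$-extension of $C^\ur$. By (ii), the $\varprojlim^1$ term in
\cite[Thm.~1.3]{Mor} cannot be dropped. We have not been able to extend
Theorem~\ref{thm:iota} to singular $\fX$; see Section~\ref{sec:open}.

\subsubsection*{Layout of the paper}
Section~\ref{sec:prelim} constructs the complexes and compares them with those of
\cite{Mor}. Section~\ref{sec:key} proves the surjectivity of $\phi-1$, and
Sections~\ref{sec:ses}--\ref{sec:fibre} deduce Theorems~\ref{thm:main}--\ref{thm:ses} from
it. Theorem~\ref{thm:iota} is proved in Section~\ref{sec:iota}. Section~\ref{sec:add}
contains the counterexample and an open question.

\section{Preliminaries}\label{sec:prelim}

\subsection{Period sheaves}
Choose $\varepsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in\roi^\flat$ and use it to trivialise
Tate twists. Put $\Lambda=W_N(\roi^\flat)$ and
\[
\psi=\phi^{-1},\qquad\mu=[\varepsilon]-1,\qquad\mu_r=\psi^r(\mu),\qquad
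\xi_r=\mu/\mu_r,\qquad\tilde\xi_r=\phi^r(\mu)/\mu.
\]
The twist $\{j\}$ is the tensor product with $\mu^{-j}\Lambda(j)$. Only the ideals generated
by these elements will matter, so our constructions are independent of $\varepsilon$ once
the Tate twists are restored. Expanding $1+\mu=(1+\mu_r)^{p^r}$ and using
$v_p\binom{p^r}m=r-v_p(m)$ gives
\begin{equation}\label{eq:div}
\mu\in\mu_r^{\,p^{r-N+1}}\Lambda\quad(r\ge N),\qquad\text{and hence}\qquad
\phi^N(\mu)\in\mu^2\Lambda.
\end{equation}

Let $\bA=\bA_{\inf,X}/p^N=W_N(\widehat\roi^+_{X^\flat})$. The elements above are
non-zero-divisors on $\bA/p$. So $\bA$ and its quotients by products of them are flat over
$\bZ/p^N$. Let $\Ob=\roi_X^+/\fm\roi_X^+$, a sheaf of perfect rings on $X_\et$, and let
$I=\bigcup_r\mu_r\Lambda$, an idempotent ideal. Then $\bA/I\bA$ is the pullback of
$W_N(\Ob)$ to $X_\proet$, as one checks modulo $p$. Pullback to $X_\proet$ does not change
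cohomology \cite[Cor.~3.17]{Sch2}.

The following is a variant of \cite[Lem.~3.5]{Mor}.

\begin{lemma}\label{lem:AS}
Let $r\ge0$ and $n\ge1$.
\begin{enumerate}
\item[(i)] $\phi-1$ is surjective on $\bA$, with kernel $\bZ/p^N$.
\item[(ii)] $\phi-1$ is bijective on $\mu_r^n\bA$.
\item[(iii)] $1-\psi$ is bijective on $\mu_r^{-n}\bA/\bA$.
\end{enumerate}
\end{lemma}
\begin{proof}
By flatness we may take $N=1$. On an affinoid perfectoid, $y^p-y=x$ defines a finite
\'etale cover of the tilt, and $y$ is integral when $x$ is. So $\phi-1$ is surjective with
kernel $\bF_p$ on both $\bA$ and $\bA[1/\mu]$. This proves (i), and shows that $1-\psi$ is
bijective on $\bA[1/\mu]/\bA$. It is also bijective on $\bA[1/\mu]/\mu_r^{-n}\bA$, where
$\psi$ is locally nilpotent, and (iii) follows. For (ii), the series $-\sum_{m\ge0}\phi^m$
converges on the sections of $\mu_r^n\bA$ over affinoid perfectoids.
\end{proof}

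\subsection{The complexes $\WO r_\bL$}\label{sec:complexes}
Let $G^\bullet$ be the Godement resolution for a conservative set of points of $X_\proet$.
Each functor $\nu_*G^i$ is exact. Put
\[
M=\nu_*G^\bullet(\bL\otimes\bA),
\]
and write $\partial$ for its differential. The terms of $M$ are $\mu$-torsion-free, $\phi$
acts bijectively on them, and Lemma~\ref{lem:AS}(ii),(iii) hold with $M^i$ in place of
$\bA$. By Lemma~\ref{lem:AS}(i),(ii), the fibre of $\phi-1$ on each of $M$, $M/\mu$ and
$M/IM$ is $Rb_*\bL$.

Fix $j\ge0$. Then $\bA\Omega_\bL\{j\}$ is represented by $P=\mu^{-j}\eta_\mu M$, that is,
\[
P^i=\{x\in\mu^{i-j}M^i:\partial x\in\mu^{i-j+1}M^{i+1}\}.
\]
The complex $\tau^{\le j}\WO r_\bL\{j\}=\tau^{\le j}(P/\tilde\xi_r)$ has terms
$P^i/\tilde\xi_r$ for $i<j$, and
\[
\{x\in M^j:\partial x\in\phi^r(\mu)M^{j+1}\}/\tilde\xi_rP^j
\]
in degree $j$. Define $F$ from level $r$ to level $r-1$ to be the projection, and $R$ to be
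the map induced by $\psi$. The latter is well defined because $\psi(P^i)\subseteq P^i$ for
$i<j$, $\xi_1\psi(P^j)\subseteq P^j$, and $\psi(\tilde\xi_r)=\xi_1\tilde\xi_{r-1}$. The
construction is functorial in $\mu$-torsion-free complexes with a semilinear endomorphism
$\psi$, and it preserves quasi-isomorphisms. It is modelled on the saturated de Rham--Witt
complex of \cite{BLM}.

\begin{proposition}\label{prop:smooth}
If $\fX$ is smooth and $\bL=\bZ/p^N$, then $\bA\Omega_\fX/p^N\to\bA\Omega_\bL$ is an
isomorphism. Consequently
$\tau^{\le j}\WO r_\bL\{j\}\simeq(\tau^{\le j}\WO r_\fX\{j\})/p^N$ and
$W_r\Omega^j_\bL\cong W_r\Omega^j_{\fX/\roi}/p^N$, compatibly with $F$ and $R$.
\end{proposition}
\begin{proof}
Let $\fX=\Spf B$ be \'etale over a formal torus of dimension $d$, and let $B_\infty$ be the
associated perfectoid cover, with group generated by $\gamma_1,\dots,\gamma_d$. We recall
three facts from \cite[\S9]{BMS1}.
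\begin{itemize}
\item $\bA_{\inf}(B_\infty)$ is the completed sum of the $A(B)t^a$ for
$a\in(\bZ[1/p]\cap[0,1))^d$, where $A(B)$ is a formally \'etale lift of the coordinates.
\item $\gamma_l$ multiplies $t^a$ by $[\varepsilon]^{a_l}$ and acts trivially on $A(B)/\mu$.
\item $\bA\Omega_\fX$ is computed by applying $\eta_\mu$ to the Koszul complex of the
$\gamma_l-1$ on $A(B)$.
\end{itemize}
Let $K_\infty=K\oplus K'$ be the Koszul complex on $\bA_{\inf}(B_\infty)/p^N$, where $K$ is
the summand $a=0$. The Koszul differential on $A(B)$ is divisible by $\mu$, so $\eta_\mu K$
computes $\bA\Omega_\fX/p^N$. On each summand $a\ne0$, some $\gamma_l-1$ is $\mu_u$ times an
automorphism, with $u\ge1$. Hence $\mu$ is null-homotopic on $K'$, and $L\eta_\mu K'=0$.

It remains to treat $f:K_\infty\to D:=R\Gamma(X_\proet,\bA)$; we argue as in
\cite[\S3]{CK}. By almost purity, $I$ kills the cohomology of the cone $D'$ of $f$, and so
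also that of $D'/\mu$. The cohomology of $K_\infty/\mu$ is a direct sum of modules
$A(B)/(p^N,\mu_u)$ with $u\ge0$, and has no nonzero element killed by $I$. Therefore
$H^*(K_\infty/\mu)\to H^*(D/\mu)$ is injective and $H^*(D/\mu)\to H^*(D'/\mu)$ is
surjective. Every class of $H^*(D')$ is a $\mu$-Bockstein, so it lifts to $H^*(D)$. Thus
$H^*(f)$ is injective. If $y\in H^i(D)$, then $\mu y=f(x)$ for some $x$. This $x$ vanishes
in $H^i(K_\infty/\mu)$, so it is a multiple of $\mu$. Hence
$\mu H^i(K_\infty)\cong\mu H^i(D)$, which says that $L_{}\eta_\mu f$ is an isomorphism.

Finally, $\bA\Omega_\fX/\tilde\xi_r\simeq\WO r_\fX$ by \cite[Thm.~9.2]{BMS1}. Its cohomology
sheaves are the twists $W_r\Omega^i_{\fX/\roi}\{-i\}$, which are $p$-torsion-free
\cite[Thm.~2.1, Cor.~2.2]{Mor}. The operators $F$ and $R$ of \cite[\S2]{Mor} are, like ours,
induced by the identity and by $\psi$ on $\mu^{-j}\bA_{\inf,X}(j)$.
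\end{proof}

\section{The main theorems}\label{sec:main}

\subsection{Surjectivity of $\phi-1$ in the \'etale topology}\label{sec:key}

\begin{proposition}\label{prop:key}
For every $i\ge0$, the map $\phi-1$ is surjective on $R^ib_*(\bL\otimes W_N(\Ob))$.
\end{proposition}

We may assume that $\fX=\Spf A$ and that $\bL$ comes from $\Spec A[1/p]$. The ring
$\bar A=A\otimes_\roi k$ is Noetherian. Consider $W_N(\bar A)$-modules with a semilinear
endomorphism $\phi$, and call an element $x$ \emph{integral} if
\begin{equation}\label{eq:int}
\phi^nx+a_1\phi^{n-1}x+\dots+a_nx=0\qquad\text{for some }n\ge1,\ a_l\in W_N(\bar A).
\end{equation}
This is the algebraicity condition of Bhatt--Lurie \cite{BL}. Every element of a finitely
generated $\bar A$-module is integral. A product of monic polynomials in $\phi$ is monic.
So, given an exact sequence $H'\to H\to H''$ in which all elements of $H'$ are integral, an
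element of $H$ is integral as soon as its image in $H''$ is.

We will show that all cohomology classes are integral. The use of absolutely integrally
closed covers for this purpose is inspired by \cite{Bha}.

\begin{lemma}\label{lem:cover}
Let $X'\to X$ be finite and $x\in H^i(X'_\et,\Ob)$. There is a finite surjection
$X''\to X'$ such that the pullback of $x$ is integral.
\end{lemma}
\begin{proof}
By repeatedly adjoining roots, choose a filtered system of nonzero finite free
$\roi(X')$-algebras $B_\lambda$ such that every monic polynomial splits over the colimit
$B_\infty$. Put $X_\lambda=\Spa B_\lambda$, and let $|X_\infty|$ be the spectral space
$\varprojlim|X_\lambda|$. We claim:
\begin{itemize}
\item[$(*)$] If $y=(y_\lambda)\in|X_\infty|$ and $U\to X_\lambda$ is \'etale with
$y_\lambda$ in its image, then the pullback of $U$ to some $X_{\lambda'}$ has a section near
$y_{\lambda'}$.
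\end{itemize}
By \cite[Lem.~2.2.8]{Hub} we may assume that $U$ is open in a finite \'etale cover $U'$ of a
neighbourhood of $y_\lambda$. Germs at $y_\lambda$ of finite \'etale covers are equivalent
to finite \'etale algebras over the completed residue field \cite[Lem.~7.5]{Sch1}. The
fraction field of $B_\lambda/\operatorname{supp}y_\lambda$ is dense in that field, and the
fraction field of $B_\infty/\operatorname{supp}y$ is algebraically closed. By Krasner's
lemma, $U'$ therefore splits near some $y_{\lambda'}$. The pullback of $U$ is open and has a
point over $y_{\lambda'}$, so near $y_{\lambda'}$ it contains one of the sheets. This proves
$(*)$.

Take the colimit of the Leray spectral sequences of $\Ob$ for the projections
$X_{\lambda,\et}\to|X_\lambda|$. Its $E_2$-page is the cohomology of $|X_\infty|$ with
coefficients in the colimits of the direct images. By $(*)$, the higher direct images vanish
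in the colimit, and the zeroth becomes the colimit of the sheaves $\roi^+/\fm$ of the
topological spaces $|X_\lambda|$. Hence, for some $\lambda$, the pullback of $x$ comes from
$H^i(|X_\lambda|,\roi^+/\fm)$.

Choose a finite $A$-subalgebra $A'\subseteq B_\lambda$ with $A'[1/p]=B_\lambda$. The ringed
space $(|X_\lambda|,\roi^+)$ is the inverse limit of the admissible blow-ups $\fX'$ of
$\Spf A'$; see \cite[Ch.~II]{FK}. So our class comes from
$H^i(\fX'\otimes k,\roi_{\fX'\otimes k})$ for some $\fX'$, through a Frobenius-equivariant
$\bar A$-linear map. This module is finitely generated, since $\fX'\otimes k$ is proper over
$\bar A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We first show that every $x\in H^i(X_\et,\bL\otimes W_N(\Ob))$ is integral. Filtering $\bL$
by powers of $p$, we may assume that $p\bL=0$, so that the coefficient sheaf is
$\bL\otimes\Ob$. We use induction on $i$, for all $\bL$ at once, starting from $i=-1$.

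A constructible $\bF_p$-sheaf on $\Spec A[1/p]$ embeds in the direct image of $\bF_p$ under
a finite morphism \cite[IX.2.14]{SGA4}. Analytification commutes with finite direct images
\cite[Thm.~3.7.2]{Hub}. We thus get $\bL\hookrightarrow f_*\bF_p$ with $f:X'\to X$ finite,
and the cokernel $\bL'$ again comes from $\Spec A[1/p]$. The functor $f_*$ is exact, and its
stalks are the products of the stalks over the fibre \cite[\S2.6]{Hub}. The stalk of $\Ob$
at a geometric point $\Spa(C',C'^+)$ is $C'^+/\fm C'^+$, on $X'$ as on $X$. Therefore
$f_*\bF_p\otimes\Ob=Rf_*\Ob$, and there is an exact sequence
\[
H^{i-1}(X_\et,\bL'\otimes\Ob)\To H^i(X_\et,\bL\otimes\Ob)\To H^i(X'_\et,\Ob).
\]
Replacing $X'$ by a finite surjective cover preserves the injectivity of
$\bL\to f_*\bF_p$. By Lemma~\ref{lem:cover} we may therefore assume that the image of $x$ on
the right is integral. The inductive hypothesis for $\bL'$ now shows that $x$ is integral.

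Next let $x$ satisfy \eqref{eq:int}, with companion matrix $T$. For a row vector
$c=(c_0,\dots,c_{n-1})$ of Witt vectors we have
\[
(\phi-1)\sum_lc_l\,\phi^lx=\sum_l\big(\phi(c)T-c\big)_l\,\phi^lx.
\]
The endomorphism $c\mapsto\phi(c)T-c$ of the $\bar A$-group scheme $W_N^n$ has differential
$-1$. So it is \'etale, and it is surjective because $W_N^n$ has connected fibres. Its fibre
over $(1,0,\dots,0)$ is an \'etale cover of $\Spec\bar A$ on which $x$ lies in the image of
$\phi-1$. The same argument applies to every affine object of $\fX_\et$.
\end{proof}

\begin{corollary}\label{cor:key}
For every $i$, the map $\phi-1$ is surjective on both $H^i(M)$ and $H^i(M/\mu)$, with kernel
$R^ib_*\bL$. Hence its fibre on each of $\tau^{\le j}M$ and $\tau^{\le j}(M/\mu)$ is
$\tau^{\le j}Rb_*\bL$.
\end{corollary}
\begin{proof}
Proposition~\ref{prop:key} and the long exact sequence for $M/IM$ show that
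$R^ib_*\bL\to H^i(M/IM)$ is injective for all $i$. This map factors through $H^i(M)$ and
$H^i(M/\mu)$, so the long exact sequences for $M$ and $M/\mu$ also break into short ones.
\end{proof}

\subsection{An uncompleted de Rham--Witt sheaf}\label{sec:ses}
It is convenient to transport level $r$ by $\psi^r$. Put
\[
P_r=\psi^r(P)=\mu_r^{-j}\eta_{\mu_r}M,\qquad T_r=\tau^{\le j}(P_r/\xi_r),\qquad
T_\infty=\tau^{\le j}(M/\mu).
\]
Then $T_r\cong\tau^{\le j}\WO r_\bL\{j\}$. Now $R$ is induced by inclusions and $F$ by
$\phi$. In top degree we have $T_r^j=P^j/\xi_rP_r^j$ and $T_\infty^j=P^j/\mu M^j$. Since
$M^i\subseteq P_r^i$ for $i<j$ and $\mu_rM^i\subseteq P_r^i$ for $i\le j$, there are maps
$T_\infty\to T_r$. They are compatible with $R$, and they carry $\phi$ to $F$.

\begin{proof}[Proof of Theorem~\ref{thm:ses}]
The exact sequence is Corollary~\ref{cor:key}. The map $H^j(M/\mu)\to H^j(T_r)$ is
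surjective. To identify its kernel we must show, for a local section $x$ of $P^j$, that
\[
x\in\xi_rP_r^j+\partial P_r^{j-1}\iff\mu_rx\in\mu M^j+\partial M^{j-1}.
\]
The forward implication is clear. Conversely, let $\mu_rx=\mu y+\partial z$. Then
$\partial z\in\mu_rM^j$, so $z/\mu_r\in P_r^{j-1}$. Also
$\mu\,\partial y=\mu_r\partial x\in\mu\mu_rM^{j+1}$, so $y\in P_r^j$. Finally
$x=\xi_ry+\partial(z/\mu_r)$.
\end{proof}

\subsection{The fibre sequences}\label{sec:fibre}
For $r\ge0$ let $Q_r$ be the complex with terms $P_r^i/M^i$ for $i<j$, and zero in other
degrees.

\begin{lemma}\label{lem:Q}
The maps $1-\psi:Q_r\to Q_r$ and $\phi-1:Q_{r+1}\to Q_r$ are termwise bijective.
\end{lemma}
\begin{proof}
For $i<j$, the sheaf $Q_r^i$ is the kernel of
\[
\partial:\mu_r^{i-j}M^i/M^i\To\mu_r^{i-j}M^{i+1}/\mu_r^{i-j+1}M^{i+1}.
\]
By Lemma~\ref{lem:AS}(iii), $1-\psi$ is bijective on the source and the target, hence on the
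kernel. The second map is $1-\psi$ on $Q_{r+1}$ followed by the bijection
$\phi:Q_{r+1}\to Q_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r\ge r_0$. By \eqref{eq:div}, $\mu_r^{j+1}$ divides $\mu$. Hence
$\xi_rP_r^i\subseteq\mu\mu_r^{-j-1}M^i\subseteq M^i$ for $0\le i\le j$. We obtain exact
sequences of complexes, compatible with $F$ and $R$,
\[
0\To J_r\To T_\infty\To T_r\To Q_r\To0,\qquad J_r^i=\xi_rP_r^i/\mu M^i\quad(i\le j).
\]
The fibre of $\phi-1$ on $T_\infty$ is $\tau^{\le j}Rb_*\bL$ by Corollary~\ref{cor:key}, and
$F-R$ is bijective on the $Q_r$ by Lemma~\ref{lem:Q}. So for $r>r_0$ the cone $D_r$ is a
shift of the fibre of $F-R:J_r\to J_{r-1}$. On these fibres, the transition maps induced by
$F$ and by $R$ are homotopic. It therefore suffices to show that $F^N:J_{r+N}\to J_r$ is
zero for $r\ge r_0$. This follows from \eqref{eq:div}:
\[
\phi^N(\xi_{r+N}P_{r+N}^i)\subseteq\phi^N(\mu)\,\mu_r^{-j-1}M^i
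\subseteq\mu^2\mu_r^{-j-1}M^i\subseteq\mu M^i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AO}]
We have $\tau^{\le j}M\subseteq\tau^{\le j}P$, with quotient $Q_0$. The first assertion thus
follows from Lemma~\ref{lem:Q} and Corollary~\ref{cor:key}.

The Nygaard filtration is represented by $\mathcal N^{\ge j}P=P\cap P_1$, which has terms
$P_1^i$ for $i<j$ and $P^i$ for $i\ge j$. Let $M'$ be the subcomplex with terms $M^i$ for
$i<j$ and $P^i$ for $i\ge j$. Then $\mathcal N^{\ge j}P/M'=Q_1$ and $P/M'=Q_0$. By
Lemma~\ref{lem:Q}, the fibre in question is that of $\phi-1$ on $M'$. The kernel of the
surjection $M'\to T_\infty$ has terms $\mu M^i$ for $i\le j$ and $P^i$ for $i>j$. On these
$\phi-1$ is bijective by Lemma~\ref{lem:AS}(ii), where $P^i$ is written as a kernel as in
Lemma~\ref{lem:Q}. Now apply Corollary~\ref{cor:key}.
\end{proof}

\section{The map $\iota$}\label{sec:iota}
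We now prove Theorem~\ref{thm:iota}, so $\fX$ is smooth and $\bL=\bZ/p^N$. For $j=0$ the map
$\iota_1:\bZ/p^N\to\roi_\fX/p^N$ is already injective. Assume $j\ge1$ and put $i=j-1$. Until
Section~\ref{sec:N} we take $N=1$, and we write $\cV=R^jb_*\bF_p(j)$.

\subsection{The kernels of the maps $\iota_r$}
The assertions are local, so we use the notation of the proof of
Proposition~\ref{prop:smooth}. Choose a coefficient field $k\subseteq\roi^\flat$. Then
$S=A(B)/p$ is $S_0\widehat\otimes_k\roi^\flat$, where $S_0$ is \'etale over
$k[t_1^{\pm1},\dots,t_d^{\pm1}]$ and $\Spec S_0$ is a Frobenius twist of $Y$. We view these
rings as sheaves on the affine objects of $\fX_\et$. For each $r$,
\begin{equation}\label{eq:dec}
S=\bigoplus_{a\in\{0,\dots,p^r-1\}^d}S^{p^r}t^a,
\end{equation}
and similarly for $S_0$. The $\gamma_l$ act trivially on $S^{p^r}$ modulo $\mu^{p^r}$.

The projection $K_\infty\to K$ becomes a quasi-isomorphism after applying $\eta_\mu$. It
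intertwines $\psi$ with the operator $\sum_af_a^pt^a\mapsto f_0$ on $S$, which we also call
$\psi$. So we may compute with
\[
P^n=\mu^{n-j}S\otimes\textstyle\bigwedge^n\bF_p^d,\qquad
\partial=\sum_l(\gamma_l-1)\dlog t_l\wedge{-},\qquad\tilde\xi_r=\mu^{p^r-1},
\]
where the $\dlog t_l$ denote the basis of $\bF_p^d$. Modulo $\mu$, this is a twist of the de
Rham complex of $S_0$.

Let $\Omega=\Omega^i_{S_0/k}$. Applying the formula for $\psi$ to the coefficients of a form
in the $\dlog$ basis gives a $p^{-1}$-linear endomorphism $\kappa$ of $\Omega$. On the
closed forms $Z_1$ it is the Cartier operator. Put $Z_0=\Omega$,
$Z_{r+1}=Z_1\cap\kappa^{-1}Z_r$ and $Z_\infty=\bigcap Z_r$. Put also
\[
E=\mu^{-1}\roi^\flat/\roi^\flat,\qquad E_r=\psi^r(E)=\mu_r^{-1}\roi^\flat/\roi^\flat,
\]
so that $\bigcap E_r=0$. Then $P^i/\mu=\Omega\otimes_kE$, and $\psi$ acts on it by
$\sigma=\kappa\otimes\psi$. Define sheaves, with transition maps induced by inclusion,
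\[
\cG_r=\operatorname{Coker}(1-\sigma:Z_{r+1}\otimes E\To Z_r\otimes E).
\]

\begin{lemma}\label{lem:pro}
The pro sheaves $\projlimf\ker\iota_r$ and $\projlimf\cG_r$ are isomorphic.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:main}, the first is the cokernel of $F-R$ on the sheaves
$H^i(P/\tilde\xi_r)$. The maps $F$ and $R$ agree on the cokernel, so we may use $F$ as the
transition map. With $\cZ_r=\{x\in P^i:\partial x\in\tilde\xi_rP^j\}$, the cokernel at level
$r\ge1$ is
\[
\cG_r'=\cZ_r\big/\big((1-\psi)\cZ_{r+1}+\tilde\xi_rP^i+\partial P^{i-1}\big).
\]

We claim that the image of $\cZ_r$ in $\Omega\otimes E$ is $Z_r\otimes E$. Indeed,
$x\in\cZ_r$ means that $\partial(\mu x)\equiv0$ modulo $\mu^{p^r}$. Modulo $\mu^{p^r}$, the
differential preserves \eqref{eq:dec}, and on the summand $a$ it is the wedge product with
$\sum_l(\varepsilon^{a_l}-1)\dlog t_l$. For $a=0$ there is no condition. For $a=p^na'$ with
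$n<r$ and $p\nmid a'$, this vector is $\mu^{p^n}$ times a primitive vector congruent to
$v=\sum_la'_l\dlog t_l$ modulo $\mu$. The reductions modulo $\mu$ of the solutions are thus
exactly the forms killed by $v\wedge{-}$. These conditions also define $Z_r$, and the claim
follows.

The image of $\partial P^{i-1}$ consists of exact forms, which lie in $Z_\infty\otimes E$
and are killed by $\sigma$. We therefore get surjections $\cG'_r\to\cG_r$, with kernels
generated by $\cZ_r\cap\mu P^i$. Now $\mu P$ is the complex of
Section~\ref{sec:complexes} for the weight $i$ instead of $j$. A section of
$\cZ_{r+1}\cap\mu P^i$ is a cocycle of $\mu P/\tilde\xi_r\mu P$, so it defines a section of
$W_r\Omega^i_\bL$. By Theorem~\ref{thm:ses} that section is locally in the image of $F-R$,
and so it vanishes in $\cG_r'$. Thus the kernels have zero transition maps.
\end{proof}

The map $1-\sigma$ is injective, because $\sigma^n$ takes values in $\Omega\otimes E_n$. The
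sheaves $Z_r\otimes E$ have no higher cohomology on affines. So the sections of $\cG_r$ on
an affine are the cokernel on sections, and from now on we work with sections on an affine.

Since $\psi$ is injective on $E$, induction on $r$ shows that
\begin{equation}\label{eq:sat}
y\in Z_1\otimes E\ \text{ and }\ (1-\sigma)y\in Z_r\otimes E
\quad\Longrightarrow\quad y\in Z_{r+1}\otimes E.
\end{equation}
Hence $\cG_r\subseteq\cG_0$. We have $x=\sigma^rx$ in $\cG_0$ for $x\in Z_r\otimes E$, and
$\kappa^r:Z_r\to\Omega$ is surjective. So $\cG_r$ is the image of $\Omega\otimes E_r$ in
$\cG_0$.

We will use the following fact, due to G.~Anderson \cite{And}: every finite subset of
$\Omega$ lies in a finite-dimensional $\kappa$-stable $k$-subspace. (For a degree filtration
coming from finite sets of generators, $\deg\kappa\omega\le p^{-1}\deg\omega+c$ with $c$
constant.) The next lemma is a leading term argument in the style of \cite{BK,Kat}.

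\begin{lemma}\label{lem:lead}
\begin{enumerate}
\item[(i)] Let $V_0\subseteq\Omega$ be a subspace with $V_0\cap Z_1=0$. If the class of
$x\in V_0\otimes E$ lies in $\cG_r$, then $x\in V_0\otimes E_r$.
\item[(ii)] $\bigcap_r\cG_r$ is the cokernel of $1-\sigma$ on $Z_\infty\otimes E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $x\equiv y-\sigma y$ modulo $\Omega\otimes E_r$, with $y\in Z_1\otimes E$. Suppose
that $y\in\Omega\otimes E_n$ with $n<r$, as is the case for $n=0$. Then $x\equiv y$ modulo
$\Omega\otimes E_{n+1}$. As $V_0\cap Z_1=0$, both lie in $\Omega\otimes E_{n+1}$. Conclude
by induction on $n$.

(ii) The cokernel injects into the intersection by \eqref{eq:sat}. Conversely, represent a
class by $x\in V\otimes E$, with $V$ finite-dimensional and $\kappa$-stable. The flag
$V\cap Z_n$ is eventually $V\cap Z_\infty$. The map $\kappa:Z_{n+1}/Z_{n+2}\to Z_n/Z_{n+1}$
is injective. So by descending induction we can choose complements $V_n$ to
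$V\cap Z_{n+1}$ in $V\cap Z_n$ with $\kappa V_{n+1}\subseteq V_n$. An element
$x_n\in V_n\otimes E$ has the same class as $\sigma^nx_n\in V_0\otimes E$. We may thus
assume that $x=x_0+x_\infty$, with $x_0\in V_0\otimes E$ and $x_\infty\in Z_\infty\otimes E$.
If the class of $x$ lies in every $\cG_r$, then so does that of $x_0$, and $x_0=0$ by (i).
\end{proof}

\subsection{The kernel and the image of $\iota$}
\begin{proof}[Proof of Theorem~\ref{thm:iota}(i) for $N=1$]
By Lemmas~\ref{lem:pro} and \ref{lem:lead}(ii), the stalk of $\ker\iota$ at $y$ is the
cokernel of $1-\sigma$ on $H\otimes_kE$. Here $H$ is the colimit of the sections of
$Z_\infty$ over the affine \'etale neighbourhoods of $y$. It is a $\bar k$-vector space on
which $\kappa$ is locally finite. By Fitting's lemma and Lang's theorem, it is the direct
sum of a part on which $\kappa$ is locally nilpotent and of
$H^{\kappa=1}\otimes_{\bF_p}\bar k$. The first part does not contribute to the cokernel. We
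have $H^{\kappa=1}=\Omega^i_{Y,\log,y}$ by \cite[0.2.4.2]{Ill}, and this is nonzero exactly
when $i\le d$.

It remains to compute the cokernel of $1-\psi$ on $\bar k\otimes_kE=\mu^{-1}\roi'/\roi'$,
where $\roi'$ is the ring of integers of $C'=(C^\flat)^\ur$. As $\psi$ is locally nilpotent
on $C'/\mu^{-1}\roi'$, this is the cokernel on $C'/\roi'$. As $\phi-1$ is surjective on the
strictly henselian ring $\roi'$, it is also the cokernel on $C'$. That is $H^1(C',\bF_p)$,
which equals $H^1(C^\ur,\bF_p)$ by tilting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iota}(ii) for $N=1$]
Let $1\le j\le d$. For $n\ge0$ put
\[
\omega_n=t_1^{1+pn}\dlog t_2\wedge\dots\wedge\dlog t_j,\qquad e_n=\mu_n^{-1}\in E_n.
\]
The $\omega_n$ are killed by $\kappa$. They are linearly independent modulo $Z_1$ on every
nonempty affine, because their differentials are linearly independent. By
Lemma~\ref{lem:lead}(i), the class of $\omega_n\otimes e_n$ in $\cG_n$ is nonzero. So the
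pro sheaf of Lemma~\ref{lem:pro} is nonzero, and no $\iota_r$ is injective.

Both systems in Lemma~\ref{lem:pro} have injective transition maps. Hence some $\cG_s$
embeds in $\cV$ in such a way that the filtrations $(\cG_r)_{r\ge s}$ and $(\ker\iota_r)_r$
are cofinal in each other. The partial sums $x_m=\sum_{n=s}^m\omega_n\otimes e_n$ therefore
converge to an $F$-fixed section $w$ of $W\Omega^j_{\fX/\roi}/p$.

Suppose that $w=\iota(\alpha)$ on some nonempty affine of $\fX_\et$. Then $\alpha\in\cG_s$,
and for each $r$ we have $\alpha-x_m\in\cG_r$ when $m$ is large. Represent $\alpha$ by
$x\in V\otimes E$, with $V$ finite-dimensional and $\kappa$-stable. In
$\Omega\otimes E/E_r$ we then have $x_m-x=(1-\sigma)z$ for some $z\in Z_1\otimes E/E_r$.
There $\sigma$ is nilpotent and kills $x_m$, so $z=x_m-\sum_{n\ge0}\sigma^nx$. Thus
$x_m\in(Z_1+V)\otimes E/E_r$. The $e_n$ with $n<r$ have distinct valuations and so are
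linearly independent in $E/E_r$. It follows that $\omega_n\in Z_1+V$ for $s\le n<r$. As $r$
is arbitrary and $V$ is finite-dimensional, this is a contradiction.
\end{proof}

\subsection{Higher powers of $p$}\label{sec:N}
Write $\cV_N=R^jb_*\bZ/p^N(j)$. By \cite[\S3.3]{Mor}, the sequences
$0\to\cV_1\to\cV_N\to\cV_{N-1}\to0$ are exact. The corresponding sequences of de Rham--Witt
sheaves are exact by $p$-torsion-freeness. So $\iota$, or $\iota_r$, is injective for a
given $N$ if and only if it is injective for $N=1$.

Moreover, $1-F$ is surjective on $W\Omega^j_{\fX/\roi}/p^{N-1}$, which is a quotient of the
sheaf in \cite[Thm.~1.3]{Mor}. So the fixed points modulo $p^N$ map onto the fixed points
modulo $p$. If $\iota$ were onto $\ker(1-F)$ for some $N$, it would therefore be onto for
$N=1$. This completes the proof of Theorem~\ref{thm:iota}.\qed

\section{Addendum}\label{sec:add}

\subsection{Torsion in the vanishing cycles of a singular surface}\label{sec:example}
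In \cite{Mor} the fibre of $F-R$ is first formed integrally. This gives a pro complex $\Phi$
with $\Phi/p^N\simeq\tau^{\le j}Rb_*\bZ/p^N(j)$, compatibly in $N$. The triangle
$\Phi/p\to\Phi/p^2\to\Phi/p$ then forces $R^jb_*\bZ/p^2(j)\to R^jb_*\bZ/p(j)$ to be
surjective. We show that this can fail for singular $\fX$, so that no such $\Phi$ exists in
general.

Let $C=\mathbb C_p$, $\lambda=\zeta_p-1$ and $c=\lambda^p$. Let $\fX$ be the $p$-adic
completion of the spectrum of
\[
\{f\in\overline\bZ_p[t,z]:f(0,z)=f(c,z)\}.
\]
Let $D$, $\tilde D$ and $D'$ be the strict henselisations, at the origin of the special
fibre, of this ring, of $\overline\bZ_p[t,z]$ and of $\overline\bZ_p[z]$. The rings
$\tilde D[1/p]$ and $D'[1/p]$ have trivial Picard groups, and
$\tilde D[1/p]^\times=\overline{\mathbb Q}_p^\times\tilde D^\times$; both facts follow by
descent to regular local rings. The Mayer--Vietoris sequence for units and Picard groups
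gives
\[
\Pic(D[1/p])=D'[1/p]^\times/(1+cD').
\]
The element $u=1+\lambda z$ satisfies $u^p\in1+cD'$. Every element of $1+cD'$ is a $p$-th
power, since $D'$ is strictly henselian. But $u$ is not a $p$-th power in $D'[1/p]$, because
the binomial series of $u^{1/p}$ has unbounded coefficients. So $u$ defines a $p$-torsion
class in $\Pic(D[1/p])$ which is not divisible by $p$. By Kummer theory,
$R^1b_*\bZ/p^2(1)\to R^1b_*\bZ/p(1)$ is not surjective at the origin.

\subsection{A remaining question}\label{sec:open}
For singular $\fX$ the sheaves $W_r\Omega^j_\bL$ are defined cohomologically, and we do not
claim that they are the de Rham--Witt sheaves of Langer--Zink. By Theorem~\ref{thm:ses}, the
kernel of $R^jb_*\bL(j)\to\varprojlim_rW_r\Omega^j_\bL$ consists of the classes which are
killed by $I$ in $\cW\Omega^j_\bL$. It is natural to ask whether this kernel vanishes for
all $\fX$ and $\bL$ when $C$ is algebraically closed. We have proved this only for smooth
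$\fX$ and constant coefficients.

\end{document}
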